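\documentclass[a4paper,11pt,leqno]{amsart}
\usepackage{a4wide,amsmath,amssymb,amsthm,enumitem,hyperref}
\numberwithin{equation}{section}
\setlist{nosep}
\newtheorem{theo}{Theorem}
\newtheorem{prop}{Proposition}[section]
\newtheorem{lem}[prop]{Lemma}
\newcommand{\R}{\mathbb{R}}
\newcommand{\F}{\mathcal{F}}
\newcommand{\s}{\mathsf{s}}
\newcommand{\ep}{\varepsilon}
\newcommand{\xN}{\mathbf{x}_N}
\newcommand{\ip}[2]{\langle #1,#2\rangle}

\begin{document}
\title[Hypersingular interactions by direct comparison]{Hydrodynamics for hypersingular interactions by direct comparison of quantile functions}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
We study $N$ particles on the line which repel each other through a Riesz potential of exponent $\s\ge1$. McSwiggen and Serfaty proved that their empirical measure converges to the solution of a porous medium equation, and that the energy and the dissipation converge too. We give a short proof of this theorem: two elementary inequalities are added and integrated in time. No compactness or $\Gamma$-convergence is used. The proof also gives a rate in the Wasserstein distance, for which the data need not be well prepared, and it applies to short-range potentials that are convex but not strictly convex.
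\end{abstract}
\maketitle

\section{Introduction}
\subsection{Setting of the problem}
Let $\s\ge1$ and $N\ge2$. The object of this paper is the system
\begin{equation}\label{ode}
\frac{dx_i}{dt}=\frac{\s}{N^\s Z_N}\sum_{j\ne i}\frac{\operatorname{sgn}(x_i-x_j)}{|x_i-x_j|^{\s+1}},\quad i=1,\dots,N,
\qquad Z_N:=\sum_{k=1}^{N-1}k^{-\s},
\end{equation}
started from $x_1(0)<\dots<x_N(0)$. Write $\xN=(x_1,\dots,x_N)$ and $\mu_N=\frac1N\sum_i\delta_{x_i}$. For large $N$, the measure $\mu_N(t)$ is described by the porous medium equation
\begin{equation}\label{pme}
\partial_t\rho=\partial_x^2P(\rho),\qquad P(\rho):=\s\rho^{\s+1}.
\end{equation}
Oelschl\"ager \cite{Oel} proved this for $\s\ge2$, under strong conditions on the initial gaps. McSwiggen and Serfaty \cite{MS} recently proved it for all $\s\ge1$, assuming only that the initial measures and their energies converge. Our purpose is to give a simpler proof of their theorem.

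\subsection{Gradient flow structure}
The system \eqref{ode} is the gradient flow of
\[
F_N(\xN):=\frac1{2N^{\s+1}Z_N}\sum_{i\ne j}\frac1{|x_i-x_j|^\s}
\]
for the norm $|\xN|_N^2:=\frac1N\sum_ix_i^2$. That is, $\dot{\mathbf x}_N=-\nabla_NF_N(\xN)$, where $\nabla_N$ is the gradient for this norm. Equation \eqref{pme} is the gradient flow of
\[
\F(\rho):=\int_\R\rho^{\s+1}\,dx
\]
in the Wasserstein space $(\mathcal P_2(\R),W_2)$, see \cite{Otto,AGS}. Here densities are identified with measures, and $\F=+\infty$ on measures without a density. The metric slope of $\F$ is
\[
|\partial\F|(\rho):=\limsup_{\nu\to\rho}\frac{(\F(\rho)-\F(\nu))_+}{W_2(\rho,\nu)}.
\]

We view both flows in $L^2(0,1)$, with norm $\|\cdot\|$ and inner product $\ip\cdot\cdot$. Let $Q=Q(t)$ be the quantile function of $\rho(t)$ and $X=X_N(t)$ that of $\mu_N(t)$:
\[
Q(r):=\inf\Big\{x:\int_{-\infty}^x\rho\ge r\Big\},\qquad X(r):=x_i\quad\text{for }\tfrac{i-1}N<r\le\tfrac iN .
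\]
Then $W_2(\mu_N,\rho)=\|X-Q\|$ and $|\nabla_NF_N(\xN)|_N=\|\dot X\|$. A dot always denotes the derivative in $t$.

\subsection{The method}
Two gradient flow curves of one convex function never move apart, as one sees by adding the two tangent inequalities \cite{Bre}. We show that these inequalities still hold, up to a small error, when one curve follows $F_N$ and the other follows $\F$:
\begin{align}
F_N(\xN)-\F(\rho)&\le\ip{\dot X}{Q-X},\label{upper}\\
\F(\rho)-F_N(\xN)&\le\ip{\dot Q}{X-Q}+\eta_N.\label{lower}
\end{align}
Their sum is $\frac12\frac d{dt}\|X-Q\|^2\le\eta_N$, and taken separately they bound the difference of the energies from both sides.

The main point is that $\eta_N$ does not depend on the positions of the particles, so nothing has to be known about their arrangement. To obtain \eqref{lower}, we bound the interaction of each pair from below by a tangent line, whose slope is given by the \emph{minimum of the limiting pressure} between the labels of the two particles.

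\subsection{Statement of the main result}
The hypotheses are those of \cite{MS}:
\begin{itemize}[leftmargin=3.4em]
\item[(H1)] $\rho_0\in\mathcal P_2(\R)$ is a density with $\F(\rho_0)<\infty$, and $W_2(\mu_N(0),\rho_0)\to0$;
\item[(H2)] $F_N(\xN(0))\to\F(\rho_0)$.
\end{itemize}
Set
\[
\theta:=\frac{\s}{\s+1},\qquad \ep_N:=\frac1{NZ_N}\sum_{k=1}^{N-1}k^{1-\s}.
\]
Then $\ep_N\to0$. It is of order $1/\log N$ if $\s=1$, $N^{1-\s}$ if $1<\s<2$, $(\log N)/N$ if $\s=2$, and $1/N$ if $\s>2$.

\begin{theo}\label{thm:main}
Let $\s\ge1$ and $T>0$, and assume \textup{(H1)--(H2)}. Let $\rho$ be the solution of \eqref{pme} starting from $\rho_0$, that is, the $W_2$ gradient flow of $\F$. As $N\to\infty$,
\begin{enumerate}[label=\textup{(\roman*)},leftmargin=2.6em]
\item $\sup_{t\in[0,T]}W_2(\mu_N(t),\rho(t))\to0$;
\item $F_N(\xN(t))\to\F(\rho(t))$ for every $t\in[0,T]$;
\item $\int_0^T|\nabla_NF_N(\xN(t))|_N^2\,dt\to\int_0^T|\partial\F|^2(\rho(t))\,dt$.
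\end{enumerate}
Moreover, \textup{(H2)} is needed only for \textup{(iii)} and for the case $t=0$ of \textup{(ii)}, and for every $N$,
\begin{equation}\label{rate}
\sup_{t\in[0,T]}W_2^2(\mu_N(t),\rho(t))\le W_2^2(\mu_N(0),\rho_0)+2(\s+1)\,T^{1-\theta/2}\,\F(\rho_0)^{\theta/2}\,\ep_N^\theta .
\end{equation}
\end{theo}

Statements (i)--(iii) are \cite[Theorem 1]{MS}. The last sentence is a by-product of our proof, and we do not claim that the rate is sharp. The only result we import is Proposition~\ref{prop:AGS}, the standard description of the limiting flow. It involves no particles, and the same theory underlies \cite{MS}.

\subsection{Related works}
The proof in \cite{MS} follows the Sandier--Serfaty scheme \cite{SS}. It goes through a weighted $\Gamma$-liminf inequality, a recovery sequence, a truncated estimate on the excess energy, and a dual formula and a lower bound for the slope. A limit curve is then extracted in $W_1$ and identified, and the convergence is finally improved to $W_2$. From that proof we keep two short arguments, both proved again below. Inequality \eqref{upper} combines the Jensen and convexity estimates of \cite[Propositions 3.2 and 4.2]{MS}, and the passage from time averages of the energy to (ii) and (iii) is as in \cite[Section 4.5, Step 6]{MS}. All the other steps are replaced by \eqref{lower}, which is the new ingredient.

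Another known route for convex energies is to prove Mosco convergence and invoke a stability theorem for gradient flows \cite{Att,ASZ}. Van Meurs and Muntean \cite{vMM} did this for dislocation walls, in several regimes including the hydrodynamic one, and without well-prepared data. See \cite{BO} for a related treatment of mean-field interactions. That route requires both the $\Gamma$-convergence result and the stability theorem, and it gives no rate. We use neither. An approach to one-dimensional systems by viscosity solutions is found in \cite{vM}.

Closest in method is the work of Carrillo, Elbar, Fronzoni and Skrzeczkowski \cite{CEFS}. They add the evolution variational inequalities of a nonlocal and a local equation to obtain a rate. This requires evaluating the local energy on the approximate solution, which is not possible here since $\F(\mu_N)=+\infty$. Inequality \eqref{lower} is a substitute for that step. Finally, the quantity $R_N$ in \eqref{chain} is a Lagrangian analogue of the modulated energy of \cite{Ser}. Modulated energies are used for other particle approximations of the porous medium equation in \cite{GMN,KP}.

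\subsection{Generalizations}
In \cite[Theorem 2]{MS} the result is extended to a class of strictly convex short-range potentials, and it is left open there whether strict convexity can be dropped. Theorem~\ref{thm:general} below shows that it can.

\subsection{Plan of the paper}
Section~\ref{sec:limit} rewrites the limiting flow in quantile variables. Section~\ref{sec:ineq} proves \eqref{upper} and \eqref{lower}, and Section~\ref{sec:proof} deduces Theorem~\ref{thm:main}. Section~\ref{sec:general} treats general potentials and is not needed for the main theorem.

\section{The limiting flow}\label{sec:limit}
\subsection{Standard facts}
\begin{prop}[\cite{AGS}]\label{prop:AGS}
Let $\rho_0\in\mathcal P_2(\R)$ with $\F(\rho_0)<\infty$. The gradient flow $(\rho(t))_{t\ge0}$ of $\F$ starting from $\rho_0$ exists, is unique, solves \eqref{pme}, and is absolutely continuous for $W_2$ on bounded time intervals. Its velocity field $v(t)\in L^2(\rho(t))$ has the following properties.
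\begin{enumerate}[label=\textup{(\alph*)},leftmargin=2.6em]
\item For every $t\ge0$, $\ \F(\rho(t))+\int_0^t\|v\|_{L^2(\rho)}^2=\F(\rho_0)$.
\item For a.e.\ $t$, $\ P(\rho)\in W^{1,1}(\R)$, $\ \rho v=-\partial_xP(\rho)$, and $\|v\|_{L^2(\rho)}=|\partial\F|(\rho)$.
\item For a.e.\ $t$, the optimal maps $S_\tau$ from $\rho(t)$ to $\rho(t+\tau)$ satisfy $(S_\tau-\mathrm{id})/\tau\to v(t)$ in $L^2(\rho(t))$ as $\tau\to0$.
\end{enumerate}
\end{prop}
The flow and (a) are given by Theorems 11.2.1 and 11.2.5 of \cite{AGS}. Item (b) is the formula for the minimal subdifferential in Theorem 10.4.6 there. Item (c) is Proposition 8.4.6, which holds for any absolutely continuous curve of densities.

\subsection{Quantile variables}
Since $W_2$ is the $L^2$ distance between quantile functions, $t\mapsto Q(t)$ is absolutely continuous in $L^2(0,1)$. Each $Q(t)$ is strictly increasing and pushes Lebesgue measure forward to $\rho(t)$, and $S_\tau\circ Q(t)=Q(t+\tau)$ a.e. So (c) says that $\dot Q=v\circ Q$ for a.e.\ $t$, and (a) and (b) give
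\begin{equation}\label{edeQ}
\int_0^t\|\dot Q\|^2=\int_0^t|\partial\F|^2(\rho)=\F(\rho_0)-\F(\rho(t)).
\end{equation}
In particular $t\mapsto\F(\rho(t))$ is continuous.

\begin{lem}\label{lem:quantile}
Fix a time at which \textup{(b)} and \textup{(c)} hold, and take the continuous representative of $\rho$ provided by \textup{(b)}. Set $u:=\rho\circ Q$ and $p:=P(u)=\s u^{\s+1}$. Then $p$ extends to an absolutely continuous function on $[0,1]$, and
\begin{equation}\label{lagr}
p'=-\dot Q,\qquad p(0)=p(1)=0,\qquad \int_0^1u^\s=\F(\rho),\qquad \ip{\dot Q}{Q}=\s\F(\rho).
\end{equation}
\end{lem}

\begin{proof}
The function $P(\rho)\in W^{1,1}(\R)$ vanishes at $\pm\infty$. The change of variables $x=Q(r)$ therefore gives
\[
p(r)=-\int_{-\infty}^{Q(r)}v\rho\,dx=-\int_0^r\dot Q,\qquad \int_0^1\dot Q=\int_\R v\rho\,dx=0,\qquad \int_0^1u^\s=\int_\R\rho^{\s+1}dx.
\]
Likewise,
\[
\ip{\dot Q}Q=\int_\R xv\rho\,dx=-\int_\R x\,\partial_xP(\rho)\,dx=\int_\R P(\rho)\,dx=\s\F(\rho).
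\]
The integration by parts is valid because $xv\rho\in L^1$, and because $P(\rho)\in L^1$ forces $xP(\rho)\to0$ along some sequences tending to $+\infty$ and to $-\infty$.
\end{proof}

\section{The two comparison inequalities}\label{sec:ineq}
In this section we fix a time as in Lemma~\ref{lem:quantile}. The configuration $x_1<\dots<x_N$ is arbitrary, and $\dot X$ is the step function whose values are the right-hand sides of \eqref{ode}. For $1\le k\le N-1$ set
\[
h_k:=\frac kN,\qquad w_k:=\frac{k^{-\s}}{Z_N},\qquad D_kY(r):=\frac{Y(r+h_k)-Y(r)}{h_k}\quad(0<r<1-h_k).
\]
Thus $\sum_kw_k=1$ and $\sum_kw_kh_k=\ep_N$. Grouping the pairs $i<j$ according to $k=j-i$, we find
\begin{align}
F_N(\xN)&=\sum_kw_k\int_0^{1-h_k}(D_kX)^{-\s},\label{FN}\\
\ip{\dot X}Y&=\s\sum_kw_k\int_0^{1-h_k}(D_kX)^{-\s-1}D_kY\qquad\text{for all }Y\in L^2(0,1).\label{weak}
\end{align}
Indeed, if $y_i$ is the mean of $Y$ on $(\frac{i-1}N,\frac iN]$, both sides of \eqref{weak} equal $\frac{\s}{N^{\s+1}Z_N}\sum_{i<j}\frac{y_j-y_i}{(x_j-x_i)^{\s+1}}$.

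We shall use the tangent inequality
\begin{equation}\label{tangent}
b^{-\s}\ge a^{-\s}-\s a^{-\s-1}(b-a)\qquad(a,b>0),
\end{equation}
and Fubini's theorem in the form
\begin{equation}\label{fubini}
\int_\R\nu\big([r,r+h)\big)\,dr=h\,\nu(\R)\qquad\text{for every finite measure $\nu\ge0$ and every }h>0.
\end{equation}

\begin{prop}[Upper bound on the energy]\label{prop:upper}
We have $F_N(\xN)-\F(\rho)\le\ip{\dot X}{Q-X}$.
\end{prop}

\begin{proof}
By change of variables, $\int_r^{r+h_k}u^{-1}$ is the Lebesgue measure of $[Q(r),Q(r+h_k)]\cap\{\rho>0\}$, so it is at most $h_kD_kQ(r)$. By Jensen's inequality,
\[
(D_kQ(r))^{-\s}\le\Big(\frac1{h_k}\int_r^{r+h_k}u^{-1}\Big)^{-\s}\le\frac1{h_k}\int_r^{r+h_k}u^\s .
\]
We integrate in $r$, using \eqref{fubini} and \eqref{lagr}, and then apply \eqref{tangent} with $a=D_kX$ and $b=D_kQ$. By \eqref{FN} and \eqref{weak},
\[
\F(\rho)\ \ge\ \sum_kw_k\int_0^{1-h_k}(D_kQ)^{-\s}\ \ge\ F_N(\xN)-\ip{\dot X}{Q-X}.\qedhere
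\]
\end{proof}

\begin{prop}[Lower bound on the energy]\label{prop:lower}
We have
\[
\F(\rho)-F_N(\xN)\le\ip{\dot Q}{X-Q}+\eta_N,\qquad\text{where }\ \eta_N:=(\s+1)\big(\ep_N\|\dot Q\|\big)^\theta .
\]
\end{prop}

\begin{proof}
Extend $u$ and $p$ by zero outside $(0,1)$. They are continuous by Lemma~\ref{lem:quantile}. Let
\[
m_k(r):=\min_{[r,r+h_k]}u,
\]
and note that $m_k(r)=0$ for $r\ge1-h_k$.

\emph{Step 1: A tangent line for each pair.} The derivative $dX=\sum_{i<N}(x_{i+1}-x_i)\delta_{i/N}$ is a nonnegative measure, and $h_kD_kX(r)=dX([r,r+h_k))$. Since $\s\, m_k(r)^{\s+1}\le p$ on $[r,r+h_k)$, we get from \eqref{fubini} and \eqref{lagr} that
\begin{equation}\label{window}
\int_0^{1-h_k}\s\, m_k^{\s+1}D_kX\le\int_0^{1-h_k}\frac1{h_k}\int_{[r,r+h_k)}p\,dX\,dr\le\int p\,dX=-\int_0^1p'X=\ip{\dot Q}X .
\end{equation}
On the other hand, \eqref{tangent} with $a=1/m_k$ and $b=D_kX$ reads
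\[
(\s+1)\,m_k^\s\le(D_kX)^{-\s}+\s\, m_k^{\s+1}D_kX,
\]
and this also holds where $m_k=0$. Integrating over $(0,1-h_k)$ and summing with the weights $w_k$, we obtain from \eqref{FN} and \eqref{window}
\begin{equation}\label{step1}
(\s+1)\sum_kw_k\int_0^1m_k^\s\le F_N(\xN)+\ip{\dot Q}X .
\end{equation}

\emph{Step 2: Removing the minimum.} Since $z\mapsto z^\theta$ is subadditive and $u^{\s+1}=p/\s$ with $\s\ge1$,
\[
u(r)^\s-m_k(r)^\s\le\big(u(r)^{\s+1}-m_k(r)^{\s+1}\big)^\theta\le\Big(\int_r^{r+h_k}|p'|\Big)^\theta .
\]
We average over $r\in(0,1)$ and over $k$. By the concavity of $z\mapsto z^\theta$, \eqref{fubini} and \eqref{lagr},
\[
\F(\rho)-\sum_kw_k\int_0^1m_k^\s\le\Big(\sum_kw_kh_k\int_0^1|p'|\Big)^\theta\le\big(\ep_N\|\dot Q\|\big)^\theta .
\]
With \eqref{step1}, this gives $(\s+1)\F(\rho)\le F_N(\xN)+\ip{\dot Q}X+\eta_N$. It remains to subtract the identity $\s\F(\rho)=\ip{\dot Q}Q$.
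\end{proof}

\section{Proof of the main theorem}\label{sec:proof}
\subsection{Well-posedness of the particle system}
The vector field in \eqref{ode} is smooth on $\{x_1<\dots<x_N\}$. Along a solution,
\begin{equation}\label{edeX}
\int_0^t|\nabla_NF_N(\xN)|_N^2=F_N(\xN(0))-F_N(\xN(t)).
\end{equation}
So the energy is nonincreasing. For fixed $N$ this bounds the gaps from below, and hence the speeds from above. The solution is therefore unique, global and ordered.

\subsection{Conclusion}\label{sec:conclusion}
Write $F_N(t):=F_N(\xN(t))$ and $\F(t):=\F(\rho(t))$. The function $t\mapsto\|X-Q\|^2$ is absolutely continuous on bounded intervals, with derivative $2\ip{\dot X-\dot Q}{X-Q}$. Propositions~\ref{prop:upper} and \ref{prop:lower} thus say that, for a.e.\ $t>0$,
\begin{equation}\label{chain}
-\eta_N\ \le\ R_N:=F_N-\F+\ip{\dot Q}{X-Q}\ \le\ -\frac12\frac d{dt}\|X-Q\|^2 .
\end{equation}
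By H\"older's inequality and \eqref{edeQ}, for every $T>0$,
\begin{equation}\label{eta}
\int_0^T\eta_N\,dt\le(\s+1)\,T^{1-\theta/2}\,\F(\rho_0)^{\theta/2}\,\ep_N^\theta\longrightarrow0 .
\end{equation}

\subsubsection*{Step 1: The distance}
Integrating the outer terms of \eqref{chain} gives
\[
\sup_{[0,T]}\|X-Q\|^2\le\|X(0)-Q(0)\|^2+2\int_0^T\eta_N\,dt.
\]
This proves \eqref{rate}, and under (H1) it proves (i) for every $T$.

\subsubsection*{Step 2: The energy}
For $0\le a<b$, \eqref{chain} gives
\[
-\int_a^b\eta_N\le\int_a^bR_N\le\frac12\|X(a)-Q(a)\|^2,
\]
so $\int_a^bR_N\to0$. Also $\int_a^b\ip{\dot Q}{X-Q}\to0$, by (i) and \eqref{edeQ}. Hence $\int_a^bF_N\to\int_a^b\F$. As $F_N$ is nonincreasing, for $0<\tau<t$ we have
\[
\frac1\tau\int_t^{t+\tau}F_N\le F_N(t)\le\frac1\tau\int_{t-\tau}^tF_N .
\]
Let $N\to\infty$ and then $\tau\to0$. Since $\F(t)$ is continuous in $t$, we obtain (ii) for all $t>0$. For $t=0$, (ii) is (H2).

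\subsubsection*{Step 3: The dissipation}
By \eqref{edeX} and \eqref{edeQ}, statement (iii) reads $F_N(0)-F_N(T)\to\F(0)-\F(T)$. This follows from (ii). \qed

\section{Extension to general short-range interactions}\label{sec:general}
\subsection{Assumptions and result}
Let $V$ be even and not identically zero on $(0,\infty)$. Assume that on $(0,\infty)$:
\begin{enumerate}[label=\textup{(V\arabic*)},leftmargin=3.4em]
\item $V$ is nonnegative, convex, nonincreasing and $C^1$, and tends to $0$ at infinity;
\item $\sum_{k\ge1}V(k)<\infty$;
\item $V(z/2)\le C_VV(z)$ for $0<z\le1$.
\end{enumerate}
These are the assumptions of \cite[Section 5.1]{MS} without strict convexity. They allow, for instance, $V(z)=(2-|z|)_+^2$. The dynamics and its energy are now
\begin{equation}\label{odeV}
\frac{dx_i}{dt}=-N\sum_{j\ne i}V'\big(N(x_i-x_j)\big),\qquad F_N(\xN):=\frac1{2N}\sum_{i\ne j}V\big(N(x_i-x_j)\big).
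\end{equation}
Put $V_k(a):=V(ka)$ and $G:=\sum_{k\ge1}V_k$. For $z>0$ define
\[
\Psi(z):=zG(1/z),\qquad P_k(z):=-V_k'(1/z),\qquad P:=\sum_{k\ge1}P_k,
\]
all extended by $0$ at $z=0$. The limiting energy is $\F(\rho):=\int_\R\Psi(\rho)\,dx$.

\begin{theo}\label{thm:general}
Let $V$ be as above, let $x_1(0)<\dots<x_N(0)$, and assume \textup{(H1)--(H2)} for these energies. Let $\rho$ be the $W_2$ gradient flow of $\F$ starting from $\rho_0$, which solves $\partial_t\rho=\partial_x^2P(\rho)$. Then \textup{(i)--(iii)} of Theorem~\ref{thm:main} hold for \eqref{odeV}. Again \textup{(H2)} is needed only for \textup{(iii)} and for the case $t=0$ of \textup{(ii)}.
\end{theo}

\subsection{The two flows}
We first check, along the lines of \cite[Sections 5.2--5.3]{MS}, that both flows are well defined.

Ordered solutions of \eqref{odeV} exist locally by Peano's theorem, and they are unique because $F_N$ is convex on ordered configurations. Suppose $x_{i+1}-x_i$ is a smallest gap. Then $x_{i+1}-x_{j+1}\le x_i-x_j$ for $j<i$, and $x_{j+1}-x_{i+1}\ge x_j-x_i$ for $i<j<N$. The repulsion is nonnegative and nonincreasing in the distance, so $x_{i+1}$ is pushed at least as hard as $x_i$ from the left, and at most as hard from the right. Thus $\dot x_{i+1}\ge\dot x_i$, and the smallest gap never decreases. The solution is therefore global and ordered, and it satisfies \eqref{edeX}.

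The results of \cite{AGS} quoted in Proposition~\ref{prop:AGS} hold for $\int\Psi(\rho)$, with pressure $z\Psi'(z)-\Psi(z)$, under the following conditions: $\Psi\ge0$ is convex, differentiable and superlinear, $\Psi(0)=0$, the function $a\mapsto a\Psi(1/a)$ is convex and nonincreasing, and $\Psi(2z)\le C(1+\Psi(z))$.

Here $a\Psi(1/a)=G(a)$ is finite by (V2) and the integral test, and it is convex and nonincreasing. It is $C^1$ and may be differentiated term by term, since $0\le-V_k'(a)\le2V_k(a/2)/a$. Moreover $G(\infty)=0$, and $G(0^+)=\infty$ because $V\not\equiv0$. Hence $\Psi$ is convex, differentiable and superlinear, and its pressure is $-G'(1/z)=P(z)$. Finally, separating even and odd $k$ gives
\[
G(a/2)\le2G(a)+V(a/2)\le(2+C_V)G(a)\qquad(0<a\le1).
\]
So $P(z)\le\Psi(2z)\le C(z+\Psi(z))$, which gives the last condition by superlinearity.

\subsection{Proof of Theorem \ref{thm:general}}
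Steps 1--3 of Section~\ref{sec:conclusion} use only the identities \eqref{edeQ} and \eqref{edeX}, and \eqref{chain} for some $\eta_N\ge0$ which tends to $0$ in $L^1(0,T)$ for every $T$. So it suffices to prove \eqref{chain} with such an $\eta_N$.

Fix a time at which (b) and (c) hold. The function $u=\rho\circ Q$ is positive and finite a.e., but it need not be continuous. The proof of Lemma~\ref{lem:quantile} shows that $p(r):=-\int_0^r\dot Q$ vanishes at $0$ and $1$ and equals $P(u)$ a.e., and that
\begin{equation}\label{lagrV}
\F(\rho)=\sum_{k\ge1}\int_0^1V_k(1/u),\qquad \ip{\dot Q}Q=\int_\R P(\rho)\,dx=\sum_{k\ge1}\int_0^1\frac{P_k(u)}u .
\end{equation}
Formulas \eqref{FN} and \eqref{weak} become
\[
F_N=\sum_{k<N}\int_0^{1-h_k}V_k(D_kX),\qquad\ip{\dot X}Y=-\sum_{k<N}\int_0^{1-h_k}V_k'(D_kX)\,D_kY .
\]

\emph{Step 1: Upper bound.} Each $V_k$ is convex and nonincreasing. As in Proposition~\ref{prop:upper}, Jensen's inequality gives $V_k(D_kQ(r))\le\frac1{h_k}\int_r^{r+h_k}V_k(1/u)$. By \eqref{fubini}, \eqref{lagrV} and the tangent inequality for $V_k$,
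\[
\F(\rho)\ge\sum_{k<N}\int_0^{1-h_k}V_k(D_kQ)\ge F_N-\ip{\dot X}{Q-X}.
\]
This is the right half of \eqref{chain}.

\emph{Step 2: Lower bound.} The $P_k$ are nondecreasing with sum $P$, so $|P_k(z)-P_k(z')|\le|P(z)-P(z')|$. Hence $P_k(u)$ is uniformly continuous on the set of full measure where $P(u)=p$. It extends from that set to a continuous function $p_k\ge0$ on $[0,1]$, and $\sum_{k<N}p_k\le p$. Let $\pi_{k,N}(r):=\min_{[r,r+h_k]}p_k$. As in \eqref{window},
\[
\sum_{k<N}\int_0^{1-h_k}\pi_{k,N}\,D_kX\le\sum_{k<N}\int p_k\,dX\le\int p\,dX=\ip{\dot Q}X .
\]
For $\pi\ge0$ set $L_k(\pi):=\inf_{a>0}(V_k(a)+\pi a)$. It follows that
\begin{equation}\label{legendre}
F_N+\ip{\dot Q}X\ge\sum_{k<N}\int_0^{1-h_k}L_k(\pi_{k,N})\ge0 .
\end{equation}
The function $L_k$ is finite, concave and upper semicontinuous on $[0,\infty)$, hence continuous. For $\pi=P_k(u)$ the infimum is attained at $a=1/u$, so $L_k(p_k)=V_k(1/u)+P_k(u)/u$ a.e. For fixed $k$, $\pi_{k,N}\to p_k$ pointwise as $N\to\infty$. By Fatou's lemma and \eqref{lagrV}, the lower limit of the sum in \eqref{legendre} is therefore at least $\F(\rho)+\ip{\dot Q}Q$.

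This means that $\eta_N:=\max(-R_N,0)$ tends to $0$ for a.e.\ $t$. By \eqref{legendre} we also have $\eta_N\le\F(\rho)+\ip{\dot Q}Q$, which is integrable on $(0,T)$. So $\eta_N\to0$ in $L^1(0,T)$ by dominated convergence, and the left half of \eqref{chain} holds by the definition of $\eta_N$. \qed

\end{document}
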